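\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\QED}{\mbox{}\hfill$\Box$}

\begin{document}

\title{A short proof of uniqueness for viscous vortex rings\\
originating from circular filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallay and \v{S}ver\'ak proved that a circular vortex filament of any
strength generates exactly one axisymmetric Navier-Stokes flow without
swirl, and that the core of the resulting ring is Gaussian for short
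times. We give a short proof of their theorem, with the same
uniqueness class and the same error estimate. An explicit modulus of
continuity for the adjoint equation shows that the vorticity has a
sign. A localized relative entropy then gives the short time
asymptotics, and its dissipation controls the growth of the Hellinger
distance between two solutions. The argument needs no bounds on
fundamental solutions, no regularity theory for rough drifts, and no
blow-up analysis.
\end{abstract}

\section{Introduction}\label{sec1}

A {\em circular vortex filament} is a flow in $\R^3$ whose vorticity is
carried by a circle of radius $\bar r$, with a given circulation
$\Gamma$. In a fluid of kinematic viscosity $\nu > 0$, one expects the
filament to thicken at once into a ring whose core has size
$\sqrt{\nu t}$ and resembles the planar Lamb-Oseen vortex. The
Reynolds number of that core is $|\Gamma|/\nu$, however small $t$ may
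be. Fixed point methods around the Stokes flow therefore apply only if
$|\Gamma|/\nu$ is small, and uniqueness is a delicate question
otherwise.

We consider axisymmetric flows without swirl. In cylindrical
coordinates, such a flow is described by a velocity $u = (u_r,u_z)$ and
a scalar vorticity $\omega = \partial_z u_r - \partial_r u_z$, both
defined on the half-plane $\Omega = \{x = (r,z)\,|\, r > 0\}$.
Throughout the paper $\nabla$, $\div$, $\Delta$ are the {\em planar}
operators in the variables $(r,z)$, and $\Omega$ carries the measure
$\D x = \D r\dd z$. The Navier-Stokes equations reduce to
\begin{equation}\label{omeq}
  \partial_t \omega + \div(u\,\omega) \,=\, \nu\Bigl(\Delta\omega +
  \partial_r\frac{\omega}{r}\Bigr)\,, \qquad \omega|_{r=0} \,=\, 0\,,
\end{equation}
where $u = \BS[\omega]$ is given by the axisymmetric Biot-Savart law,
see \eqref{BS} below. Let $S(t)$ be the semigroup generated by $\Delta
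+ \partial_r(\,\cdot\,/r)$ with Dirichlet boundary condition. A
function $\omega \in C^0((0,\infty),L^1(\Omega)\cap L^\infty(\Omega))$
is a {\em global mild solution} of \eqref{omeq} if
\begin{equation}\label{omint}
  \omega(t) \,=\, S(\nu(t-t_0))\omega(t_0) - \int_{t_0}^t S(\nu(t-s))
  \div\bigl(u(s)\omega(s)\bigr)\dd s\,, \qquad 0 < t_0 < t\,.
\end{equation}
The filament corresponds to a Dirac mass in $\Omega$. Weak convergence
of measures, denoted by $\weakto$, is tested against continuous
functions that vanish on the axis $r = 0$ and at infinity.

Feng and \v{S}ver\'ak \cite{FS} constructed a solution for filaments
of arbitrary strength. Gallay and \v{S}ver\'ak \cite{GS1} showed that
\eqref{omeq} is well-posed in $L^1(\Omega)$, and also for measures with
small atomic part. They then obtained the following result
\cite[Theorem~1.1]{GS2}, of which we give a new proof.

\begin{thm}\label{main}
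Let $\Gamma \in \R$, $\bar x = (\bar r,\bar z) \in \Omega$, and $\nu >
0$. There is one and only one global mild solution $\omega \in
C^0((0,\infty),L^1(\Omega)\cap L^\infty(\Omega))$ of \eqref{omeq} with
\begin{equation}\label{omcond}
  \sup_{t>0}\|\omega(t)\|_{L^1(\Omega)} \,<\, \infty\,, \qquad
  \omega(t)\dd x \weakto \Gamma\,\delta_{\bar x} \quad \hbox{as } t \to 0\,.
\end{equation}
For $0 < \sqrt{\nu t} \le \bar r/2$ it satisfies
\begin{equation}\label{short-time}
  \int_\Omega\,\Bigl|\omega(x,t) - \frac{\Gamma}{4\pi\nu t}\,
  e^{-\frac{|x-\bar x|^2}{4\nu t}}\Bigr|\dd x \,\le\, C_1\,|\Gamma|\,
  \frac{\sqrt{\nu t}}{\bar r}\,\log\frac{\bar r}{\sqrt{\nu t}}\,,
\end{equation}
where $C_1$ depends only on $|\Gamma|/\nu$.
\end{thm}

Some comments on the proof and on related work follow.

\medskip{\bf 1.} The proof in \cite{GS2} has four stages. Positivity
is derived from the Harnack inequality for rough divergence-free
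drifts \cite{SSSZ} and a blow-up argument at the axis. Next, Gaussian
upper bounds are obtained from Aronson type estimates, which requires
showing that $\|u_r/r\|_{L^\infty}$ is integrable in time. A second
blow-up argument and the planar uniqueness theorem of Gallay and Wayne
\cite{GW} then identify the profile of the core. Finally, energy
estimates in a Gaussian weighted space give \eqref{short-time} and
uniqueness. L\'evy and Liu \cite{LL} extend that scheme to several
positive filaments. Filaments of general shape are treated in
\cite{BGH}, in a uniqueness class of solutions close to the Oseen
profile, and the limit $\nu \to 0$ is studied in \cite{GS3}. The recent
work \cite{TWW} on planar flows with a wall also relies on the
linearized stability of the Oseen vortex.

\smallskip{\bf 2.} We replace these four stages by one comparison
argument and two differential inequalities. The main new observation
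is that two solutions can be compared through their {\em Hellinger
distance} $\|\sqrt{\omega_1} - \sqrt{\omega_2}\|_{L^2}$. In the evolution
of that quantity, the term of critical size cancels exactly. What
remains is controlled by the Fisher information of each solution
relative to the Gaussian, and the proof of \eqref{short-time} bounds
precisely that quantity. The only tail estimate needed is a fourth
moment bound.

\smallskip{\bf 3.} No result of \cite{GS2} or \cite{GW} is invoked. We
use the $L^1$ theory of \cite{GS1}, which is also the starting point of
\cite{GS2} and is recalled in Section~\ref{sec21}, together with
classical facts on parabolic equations with smooth coefficients and
the Gaussian logarithmic Sobolev inequality. On the other hand, we do
not recover the pointwise bounds and the weighted $L^2$ convergence
that are established in \cite{GS2} in addition to Theorem~\ref{main}.

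\smallskip{\bf 4.} Several ideas are borrowed. The reduction of
positivity to a continuity property of the adjoint equation comes from
\cite{GS2}. We prove that property by doubling the variables, as in
\cite{IL,AC,PP}. The relative entropy with respect to the Oseen vortex,
and the cancellation behind \eqref{cancel} below, are the basis of the
planar argument of \cite{GW}, see also \cite{GGL}.
Section~\ref{sec33} is a localized and quantitative form of that
argument. Bounds on the entropy and on the time integral of the Fisher
information are also used for planar point vortices in \cite{PV}.
Comparing two diffusions through a Hellinger or entropy distance is a
familiar device in probability \cite{JS,BRS}, and our last step is the
logarithmic argument of Yudovich \cite{Yu}.

\medskip
In Section~\ref{sec2} we show that, if $\Gamma \ge 0$, any solution
satisfying \eqref{omcond} is nonnegative and has mass at most $\Gamma$.
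Section~\ref{sec3} contains the entropy estimate, which implies
\eqref{short-time}, and uniqueness is proved in Section~\ref{sec4}.
Existence is known from \cite{FS}, but we include a brief argument in
Section~\ref{sec5}.

Equation \eqref{omeq} is invariant under translations in $z$ and under
the reflection $\omega(r,z) \mapsto -\omega(r,-z)$. Measuring lengths in
units of $\bar r$ and times in units of $\bar r^2/\nu$ replaces $\Gamma$
by $\Gamma/\nu$. We may therefore assume from now on that
\[
  \nu \,=\, 1\,, \qquad \bar x \,=\, (1,0)\,, \qquad \Gamma \,\ge\, 0\,.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and integrals are
over $\Omega$ unless otherwise indicated.

\section{Positivity of $L^1$-bounded solutions}\label{sec2}

\subsection{The Biot-Savart law and a priori estimates}\label{sec21}

We first state the known results that will be used.

\medskip\noindent{\bf (A)} {\it The Biot-Savart law}
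\cite[Section~2]{GS1}. Let $\cK_0(x) = (z,-r)/(2\pi|x|^2)$ be the planar
kernel. For $x = (r,z)$ and $y = (r',z')$ in $\Omega$, set $s =
|x-y|^2/(rr')$. Then $\BS[f](x) = \int\cK(x,y)f(y)\dd y$, where
\begin{equation}\label{BS}
  \cK(x,y) \,=\, -2sF'(s)\sqrt{\frac{r'}{r}}\;\cK_0(x-y) +
  \frac{\sqrt{r'}}{4\pi r^{3/2}}\bigl(F(s) - 2sF'(s)\bigr)e_z\,,
\end{equation}
and $F(s) = \int_0^\pi (2 - 2\cos\vartheta + s)^{-1/2}\cos\vartheta
\dd\vartheta$. As $s \to 0$, one has $F(s) = \cO(|\log s|)$ and $-2sF'(s)
= 1 + \cO(s|\log s|)$. Moreover $|\cK(x,y)| \le C/|x-y|$ for all $x,y \in
\Omega$, and $\div(r\,\BS[f]) = 0$.

\medskip\noindent{\bf (B)} {\it The Cauchy problem in $L^1$}
\cite[Theorem~1.1, Lemma~5.1, Proposition~5.3]{GS1}. For each $\omega_0
\in L^1(\Omega)$, equation \eqref{omeq} has a unique mild solution in
$C^0([0,\infty),L^1) \cap C^0((0,\infty),L^\infty)$ with initial value
$\omega_0$. If $\|\omega_0\|_1 \le M$, then $\|\omega(t)\|_1 \le M$ and
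$t\|\omega(t)\|_\infty \le C(M)$ for all $t > 0$.

\medskip\noindent{\bf (C)} {\it Parabolic smoothing}, see
\cite[Section~5]{GS1} and \cite[Section~4]{KNSS}. The corresponding
velocity field in $\R^3$ is smooth for $t > 0$. For $t \ge t_0 > 0$, it
is bounded together with all its derivatives, in terms of $M$ and
$t_0$ only.

\medskip
It is convenient to use the time-dependent norm
\begin{equation}\label{normdef}
  \|f\|_{(t)} \,=\, \|f\|_1 + \sqrt t\,\sup_{x\in\Omega}\int
  \frac{|f(y)|}{|x-y|}\dd y\,.
\end{equation}
Splitting the integral at $|x-y| = a\sqrt t$ and $|x-y| = \sqrt t$, we
find for any $a \in (0,1]$
\begin{equation}\label{interp}
  \|f\|_{(t)} \,\le\, 2\|f\|_1 + \bigl(2\pi t\log(1/a)\bigr)^{1/2}\|f\|_2
  + 2\pi a t\|f\|_\infty\,.
\end{equation}

Let now $\omega$ be a global mild solution satisfying \eqref{omcond},
and let $M = \sup_{t>0}\|\omega(t)\|_1$. We apply (B) with initial time
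$t/2$, then \eqref{interp} with $a = 1$, and then (A). This gives
\begin{equation}\label{apriori}
  t\|\omega(t)\|_\infty + \|\omega(t)\|_{(t)} \,\le\, C\,, \qquad
  \|u(t)\|_\infty \,\le\, \frac{K}{\sqrt t}\,, \qquad t > 0\,,
\end{equation}
where $C$ and $K \ge 1$ depend only on $M$. With $b = u - e_r/r$,
equation \eqref{omeq} reads
\begin{equation}\label{FP}
  \partial_t\omega + \div(b\,\omega) \,=\, \Delta\omega\,,
\end{equation}
so that
\begin{equation}\label{weak}
  \frac{\D}{\D t}\int\varphi\,\omega\dd x \,=\, \int\bigl(b\cdot\nabla\varphi
  + \Delta\varphi\bigr)\omega\dd x\,, \qquad \varphi \in C_c^\infty(\Omega)\,.
\end{equation}
The singularity of $b$ at the axis is removed by the usual lifting to
five dimensions \cite{FS,KNSS}. We identify functions on $\Omega$ with
functions of $(w,z) \in \R^4\times\R$ that depend only on $r = |w|$ and
$z$. Since $\omega$, $u_r$ are odd in $r$ and $u_z$ is even, (C) shows
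that $\eta = \omega/r$ and $U = (u_r w/r,u_z)$ are smooth on $\R^5$, and
bounded with all their derivatives for $t \ge t_0 > 0$. They satisfy
\begin{equation}\label{etaeq}
  \partial_t\eta + U\cdot\nabla_5\eta \,=\, \Delta_5\eta\,,
\end{equation}
where $\nabla_5$, $\Delta_5$ are the gradient and the Laplacian in $\R^5$.

\subsection{The adjoint equation}\label{sec22}

Hypothesis \eqref{omcond} does not visibly exclude that, as $t \to 0$,
some vorticity hides near the axis, or that vorticities of opposite
signs cancel in the weak limit. A single barrier for the adjoint
equation will rule out both scenarios.

Fix $t_1 > 0$ and $\phi_1 \in C_c^\infty(\Omega)$ with $0 \le \phi_1 \le
1$. Let $\psi$ be the bounded solution of the adjoint of \eqref{etaeq},
\[
  \partial_t\psi + \nabla_5\cdot(U\psi) + \Delta_5\psi \,=\, 0 \quad
  \hbox{in } \R^5\times(0,t_1]\,, \qquad \psi(t_1) \,=\, \phi_1/r^2\,.
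\]
On each interval $[t_0,t_1]$ with $t_0 > 0$, this backward problem has
smooth bounded coefficients and smooth compactly supported data. By
the classical theory \cite{Fr}, $\psi$ is smooth, depends only on
$(r,z,t)$, and has Gaussian decay at infinity together with its
derivatives, uniformly on $[t_0,t_1]$. In particular $\int_{\R^5}
\eta\psi$ does not depend on time. Since $\nabla_5\cdot U = 2u_r/r$, the
function $\phi = r^2\psi$ satisfies
\begin{equation}\label{adj}
  \partial_t\phi + b\cdot\nabla\phi + \Delta\phi \,=\, 0 \quad \hbox{in }
  \Omega\times(0,t_1]\,, \qquad
  \int\phi(t)\,\omega(t)\dd x \,=\, \int\phi_1\,\omega(t_1)\dd x\,.
\end{equation}
As $\phi$ vanishes on the axis and at infinity, the maximum principle
gives $0 \le \phi \le 1$.

\begin{lem}\label{modulus}
There exist $\alpha > 0$ and $A > 0$ such that
\begin{equation}\label{holder}
  |\phi(x,t) - \phi(y,t)| \,\le\, 8A\,t^\alpha\Bigl(\frac{|x-y|}{\sqrt t}
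  \Bigr)^{1/2}\,, \qquad x,y \in \bar\Omega\,, \quad 0 < t \le t_1\,.
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1:} {\it The barrier.} Let $\kappa = e^{-32K^2}$, $\alpha =
\kappa/16$, and
\[
  \Phi(\xi) \,=\, \int_0^\xi\frac{e^{-4Ks} + \kappa}{\sqrt s}\dd s\,, \qquad
  m(\rho,t) \,=\, A\,t^\alpha\,\Phi\Bigl(\frac{\rho}{\sqrt t}\Bigr)\,.
\]
The function $\Phi$ is increasing and concave, with $2\kappa\sqrt\xi \le
\Phi(\xi) < 4\sqrt\xi$ for $\xi > 0$. We have
\[
  \Phi'' + \Bigl(2K + \frac{1}{2\xi}\Bigr)\Phi' \,=\, \frac{2K}{\sqrt\xi}
  \bigl(\kappa - e^{-4K\xi}\bigr) \,\le\, \frac{\xi}{4}\,\Phi'\,,
\]
because the middle term is nonpositive for $\xi \le 8K$, and is always
at most $2K\Phi'$. In addition $\alpha\Phi < \kappa\sqrt\xi/4 \le
\xi\Phi'/4$. Adding these inequalities, and denoting $\rho$-derivatives
of $m$ by primes, we obtain
\begin{equation}\label{super}
  \partial_t m + m'' + \Bigl(\frac{2K}{\sqrt t} + \frac{1}{2\rho}\Bigr)m'
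  \,<\, 0\,, \qquad \rho > 0\,, \quad t > 0\,.
\end{equation}
We choose $A$ so large that $|\phi_1(x) - \phi_1(y)| \le m(|x-y|,t_1)$ for
all $x,y \in \bar\Omega$, and we fix any $t_0 \in (0,t_1)$.

\smallskip\noindent{\bf Step 2:} {\it Decay at the axis.} We claim that
$\phi(x,t) \le m(r,t)$ on $\bar\Omega\times[t_0,t_1]$. If not, $\phi - m$
attains a positive maximum at a point with $r > 0$ and $t < t_1$. There
$\partial_t\phi \le \partial_t m$, $\nabla\phi = m'e_r$, and $\Delta\phi \le
m''$. Hence \eqref{adj} gives $0 \le \partial_t m + m'' + (K/\sqrt t -
1/r)m'$, which contradicts \eqref{super}.

\smallskip\noindent{\bf Step 3:} {\it Doubling the variables.} Suppose
that
\[
  Z(x,y,t) \,=\, \phi(x,t) - \phi(y,t) - 2m(|x-y|,t)
\]
takes a positive value on $\bar\Omega^2\times[t_0,t_1]$. Since $\phi \to
0$ and $m \to \infty$ at infinity, $Z$ attains its maximum at some point
$(x,y,t)$, where necessarily $t < t_1$ and $\rho = |x-y| > 0$. Let $r$,
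$r'$ be the radial coordinates of $x$, $y$. By Step~2 and concavity,
\[
  m(r,t) \,\ge\, \phi(x,t) \,>\, 2m(\rho,t) \,\ge\, m(2\rho,t)\,.
\]
Thus $r > 2\rho$ and $r' > \rho$. Both points are interior, and
\[
  |b(x,t) - b(y,t)| \,\le\, \frac{2K}{\sqrt t} + \frac{\rho}{rr'} \,\le\,
  \frac{2K}{\sqrt t} + \frac{1}{2\rho}\,.
\]
Let $e = (x-y)/\rho$. At the maximum we have $\nabla\phi(x) =
\nabla\phi(y) = 2m'e$ and $\partial_t\phi(x) - \partial_t\phi(y) \le
2\partial_t m$. Adding the second derivatives of $Z$ in the directions
$(e,-e)$ and $(e^\perp,e^\perp)$, we also get $\Delta\phi(x) -
\Delta\phi(y) \le 8m'' \le 2m''$. Subtracting the equations \eqref{adj}
at $x$ and at $y$, we conclude that
\[
  0 \,\le\, \partial_t m + m'' + \Bigl(\frac{2K}{\sqrt t} + \frac{1}{2\rho}
  \Bigr)m'\,,
\]
again contradicting \eqref{super}. So $Z \le 0$, which implies
\eqref{holder} because $t_0$ was arbitrary.
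\end{proof}

\subsection{Sign and mass of the vorticity}\label{sec23}

Lemma~\ref{modulus} says that $\phi(t)$ is almost constant at scale
$\sqrt t$, whereas the vorticity only moves by $\cO(\sqrt t)$ during the
time interval $(0,t)$. We now combine these two facts.

\begin{prop}\label{positive}
Any global mild solution satisfying \eqref{omcond} with $\Gamma \ge 0$ is
nonnegative, and $\|\omega(t)\|_1 \le \Gamma$ for all $t > 0$. If $\Gamma
> 0$, then $\eta = \omega/r > 0$ on $\bar\Omega\times(0,\infty)$.
\end{prop}

\begin{proof}
Let $\phi$ be as above, extended by zero for $r < 0$. Fix $t \in
(0,t_1)$ and set $\ell = 8At^\alpha$. By \eqref{holder}, the function
$(\phi(t) - 2\ell)_+$ vanishes for $r \le 4\sqrt t$, and it has compact
support. Let $\varphi$ be its convolution with a standard mollifier
supported in the ball of radius $\sqrt t$. Then $\varphi \in
C_c^\infty(\Omega)$ is supported in $\{r \ge 3\sqrt t\}$, and
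\eqref{holder} implies
\[
  \|\varphi - \phi(t)\|_\infty + \sqrt t\,\|\nabla\varphi\|_\infty +
  t\,\|\Delta\varphi\|_\infty \,\le\, C\ell\,.
\]
On the support of $\varphi$ we have $|b(s)| \le (K+1)/\sqrt s$ for $0 < s
\le t$. Integrating \eqref{weak} over $(0,t)$ and using \eqref{omcond},
we find
\[
  \Bigl|\int\varphi\,\omega(t)\dd x - \Gamma\varphi(\bar x)\Bigr| \,\le\,
  CM\ell\int_0^t\Bigl(\frac{K+1}{\sqrt{st}} + \frac1t\Bigr)\dd s \,\le\,
  C\ell\,,
\]
with $C$ independent of $t$. The same bound thus holds with $\phi(t)$ in
place of $\varphi$. Since $\ell \to 0$ as $t \to 0$, the identity in
\eqref{adj} yields
\[
  \int\phi_1\,\omega(t_1)\dd x \,=\, \lim_{t\to0}\,\Gamma\phi(\bar x,t)
  \,\in\, [0,\Gamma]\,.
\]
This holds for all $t_1 > 0$ and all $\phi_1 \in C_c^\infty(\Omega)$ with
$0 \le \phi_1 \le 1$, which proves the first assertion. If $\Gamma > 0$,
then $\eta(t) \not\equiv 0$ for small $t$, and the second assertion
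follows from the strong maximum principle for \eqref{etaeq}.
\end{proof}

In particular $\omega \equiv 0$ if $\Gamma = 0$, and Theorem~\ref{main} is
proved in that case.

\section{Entropy estimates}\label{sec3}

In Sections~\ref{sec3} and \ref{sec4} we assume that $\Gamma > 0$ and $0 <
t \le 1/4$, so that $|\log t| \ge 1$. By Proposition~\ref{positive} we
have $M \le \Gamma$, and {\em all constants $C$ now depend only on
$\Gamma$}. We denote by $B_\rho$ the disk of radius $\rho$ centered at
$\bar x$, and we set
\[
  X \,=\, x - \bar x\,, \qquad g(x,t) \,=\, \frac{\Gamma}{4\pi t}\,
  e^{-\frac{|X|^2}{4t}}\,, \qquad \cA \,=\, B_{1/2}\setminus B_{1/4}\,.
\]
We also fix a function $\chi$ such that $\sqrt\chi \in
C_c^\infty(B_{1/2})$, $0 \le \chi \le 1$, and $\chi = 1$ on $B_{1/4}$.
Note that $|b| \le C/\sqrt t$ on $B_{1/2}$.

\subsection{Concentration near the filament}\label{sec31}

\begin{lem}\label{conc}
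Any global mild solution satisfying \eqref{omcond} obeys
\begin{equation}\label{moments}
  \int_{\Omega\setminus B_{1/8}}\omega\dd x \,\le\, \Gamma - \int_{B_{1/8}}
  \omega\dd x \,\le\, Ct^2\,, \qquad \int_{B_{1/2}}|X|^2\omega\dd x
  \,\le\, Ct\,.
\end{equation}
\end{lem}

\begin{proof}
Take a smooth function $\zeta$ that equals $|X|^4$ on $B_{1/4}$, equals
$1$ outside $B_{1/2}$, and is positive for $X \neq 0$. Then $|\nabla\zeta|
\le C\zeta^{3/4}$ and $|\Delta\zeta| \le C\zeta^{1/2}$. The quantity
\[
  N(t) \,=\, \Gamma - \int(1-\zeta)\,\omega\dd x \,=\, \bigl(\Gamma -
  \|\omega(t)\|_1\bigr) + \int\zeta\,\omega\dd x
\]
is a sum of two nonnegative terms, and it tends to zero as $t \to 0$ by
\eqref{omcond}. From \eqref{weak} and H\"older's inequality we get $N'
\le C(t^{-1/2}N^{3/4} + N^{1/2})$. Hence $\bar N(t) = \sup_{s\le t}N(s)$
satisfies $\bar N \le C(\sqrt t\,\bar N^{3/4} + t\bar N^{1/2})$, so that $N
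\le Ct^2$. This gives \eqref{moments}, because $\zeta$ is bounded from
below outside $B_{1/8}$ and $|X|^2 \le C\zeta^{1/2}$ on $B_{1/2}$.
\end{proof}

Of course we also have $\int_{\R^2\setminus B_{1/4}}g\dd x \le Ct^2$.

\subsection{Comparison with the planar Biot-Savart law}\label{sec32}

The next lemma will be applied first to a solution, and then to the
difference of two solutions.

\begin{lem}\label{planar}
Let $f \in L^1(\Omega)\cap L^\infty(\Omega)$ be smooth, and let $v =
\cK_0*(\chi f)$. Then
\begin{equation}\label{vbounds}
  |\BS[f]| + |v| \,\le\, \frac{C}{\sqrt t}\,\|f\|_{(t)} ~\hbox{ in }
  \Omega\,, \qquad |\BS[f] - v| \,\le\, C|\log t|\,\|f\|_{(t)} ~\hbox{ in }
  B_{1/8}\,,
\end{equation}
and
\begin{equation}\label{cancel}
  \int\chi\,v\cdot\Bigl(\nabla f + \frac{X}{2t}\,f\Bigr)\dd x \,=\,
  -\int_{\cA}f\,v\cdot\nabla\chi\dd x\,.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from (A) and \eqref{normdef}. For $x \in
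B_{1/8}$ and $y \in \Omega$, we claim that
\[
  |\cK(x,y) - \chi(y)\cK_0(x-y)| \,\le\, C\Bigl(1 + \log_+\frac{1}{|x-y|}
  \Bigr) \,\le\, C\Bigl(|\log t| + \frac{\sqrt t}{|x-y|}\Bigr)\,,
\]
which implies the second bound. Indeed, if $|x-y| \ge 1/8$, both kernels
are bounded. Otherwise $y \in B_{1/4}$, so that $\chi(y) = 1$ and $s$ is
comparable to $|x-y|^2$. In \eqref{BS}, the factor in front of $\cK_0$
is then $1 + \cO(|x-y|)$, and the last term is $\cO(\log(1/|x-y|))$.

Identity \eqref{cancel} holds because $\div v = 0$ and because, $\cK_0$
being odd,
\[
  \int\chi f\,v\cdot X\dd x \,=\, \frac12\iint\cK_0(x-y)\cdot(x-y)\,
  (\chi f)(x)\,(\chi f)(y)\dd x\dd y \,=\, 0\,. \qedhere
\]
\end{proof}

\subsection{Short time asymptotics}\label{sec33}

Let $\omega$ be a global mild solution satisfying \eqref{omcond}. We set
$h = \omega/g > 0$ and $E = g\,(h\log h - h + 1) \ge 0$, and we define the
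localized relative entropy and Fisher information by
\begin{equation}\label{HIdef}
  H(t) \,=\, \int\chi E\dd x\,, \qquad I(t) \,=\, \int\chi\,\omega\,
  |\nabla\log h|^2\dd x\,.
\end{equation}
The integrands are smooth and compactly supported in $\Omega$, so the
calculations below need no further justification.

\begin{prop}\label{entropy}
We have
\begin{equation}\label{HIbound}
  H(t) \,\le\, Ct\,|\log t|^2\,, \qquad \hbox{and}\qquad \int_0^{1/4}
  \frac{I(t)}{\sqrt t}\dd t \,\le\, C\,.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1:} {\it Rough bounds.} By \eqref{apriori} we have $\log h \le
C + |X|^2/(4t)$, so Lemma~\ref{conc} shows that $H(t) \le C$. Since
$h|\log h| \le 1$ when $h \le 1$, we also have $\omega|\log h| \le
C\omega/t + g$ on $B_{1/2}$. Using Lemma~\ref{conc} again, we obtain
\begin{equation}\label{annulus}
  \int_{\cA}\bigl(E + \omega|\log h|\bigr)\dd x \,\le\, Ct\,.
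\end{equation}

\noindent{\bf Step 2:} {\it Entropy dissipation.} It follows from
\eqref{FP} and $\partial_t g = \Delta g$ that
\[
  \partial_t E - \Delta E \,=\, -\omega|\nabla\log h|^2 - (\log h)
  \div(b\,\omega)\,.
\]
Let $v = \cK_0*(\chi\omega)$. Integrating against $\chi$, we find
\begin{align*}
  H' + I \,&=\, \int_{\cA}\bigl(E\,\Delta\chi + \omega(\log h)\,b\cdot
  \nabla\chi\bigr)\dd x + \int\chi\,\omega\,v\cdot\nabla\log h\dd x \\
  &\quad + \int\chi\,\omega\,(b-v)\cdot\nabla\log h\dd x\,.
\end{align*}
The first integral is $\cO(\sqrt t)$ by \eqref{annulus}. Since
$\omega\nabla\log h = \nabla\omega + X\omega/(2t)$, the second one equals
$-\int_{\cA}\omega\,v\cdot\nabla\chi$ by \eqref{cancel}, and is therefore
$\cO(t^{3/2})$. The third one is at most $\frac12 I + \frac12\int\chi\,
\omega|b-v|^2$. Now \eqref{apriori} and \eqref{vbounds} show that $|b-v|
\le C|\log t|$ on $B_{1/8}$, and that $|b-v| \le C/\sqrt t$ on the rest of
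$B_{1/2}$, where the mass of $\omega$ is $\cO(t^2)$. Altogether,
\begin{equation}\label{Hdiff}
  H'(t) + \frac12\,I(t) \,\le\, C|\log t|^2\,.
\end{equation}

\noindent{\bf Step 3:} {\it The logarithmic Sobolev inequality.} Gross'
inequality \cite{Gr} for the Gaussian probability measure $\D\gamma =
\Gamma^{-1}g\dd x$ on $\R^2$ states that
\[
  \int\varphi^2\log\varphi^2\dd\gamma - \mu\log\mu \,\le\, 4t\int
  |\nabla\varphi|^2\dd\gamma\,, \qquad \mu \,=\, \int\varphi^2\dd\gamma\,,
\]
for all $\varphi \in C_c^\infty(\R^2)$. We take $\varphi = \sqrt{\chi h}$.
Then $\mu \le 1$, so that $\mu\log\mu \le 0$ and
\[
  \int\chi\,\omega\log(\chi h)\dd x \,\le\, 2tI + 8t\int_{\cA}\omega\,
  |\nabla\sqrt\chi|^2\dd x \,\le\, 2tI + Ct^3\,.
\]
The difference between $H$ and the left-hand side is $\int_{\cA}\omega
\chi|\log\chi| + \int\chi(g-\omega)$, which is at most $Ct^2$ by
Lemma~\ref{conc}. Hence $H \le 2tI + Ct^2$.

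\smallskip\noindent{\bf Step 4:} {\it Conclusion.} Combining this bound
with \eqref{Hdiff} gives $(t^{1/4}H)' \le Ct^{1/4}|\log t|^2$. As $H$ is
bounded, we can integrate from $t = 0$, and we obtain the first
estimate in \eqref{HIbound}. Since $H \ge 0$, inequality \eqref{Hdiff}
also implies
\[
  \bigl(t^{-1/2}H\bigr)' + \frac12\,t^{-1/2}I \,\le\, Ct^{-1/2}|\log t|^2\,.
\]
We now know that $t^{-1/2}H \to 0$ as $t \to 0$, so the second estimate
follows by integration.
\end{proof}

\begin{proof}[\bf Proof of estimate \eqref{short-time}.]
The elementary inequality $(\sqrt h - 1)^2 \le h\log h - h + 1$ means that
$(\sqrt\omega - \sqrt g)^2 \le E$. By the Cauchy-Schwarz inequality,
Lemma~\ref{conc}, and Proposition~\ref{entropy}, we thus have
\begin{equation}\label{L1est}
  \|\omega(t) - g(t)\|_1 \,\le\, 2\sqrt{\Gamma H(t)} + \int(1-\chi)
  (\omega + g)\dd x \,\le\, C\sqrt t\,|\log t|\,,
\end{equation}
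for $0 < t \le 1/4$. In the original variables, this is
\eqref{short-time}.
\end{proof}

\section{Uniqueness}\label{sec4}

Let $\omega_1$, $\omega_2$ be two global mild solutions satisfying
\eqref{omcond}, with velocities $u_1$, $u_2$ and Fisher informations
$I_1$, $I_2$. Both are positive by Proposition~\ref{positive}. We denote
\[
  f \,=\, \omega_1 - \omega_2\,, \qquad \sigma_i \,=\, \sqrt{\omega_i}\,,
  \qquad d \,=\, (\sigma_1 - \sigma_2)^2\,, \qquad D(t) \,=\, \int d\dd x\,.
\]
The function $D$ is continuous with values in $[0,2\Gamma]$. Since $d \le
|f|$, estimate \eqref{L1est} shows that $D(t) \to 0$ as $t \to 0$.

\begin{prop}\label{hellinger}
Let $\Lambda(D) = D\log(8\Gamma/D)$, with $\Lambda(0) = 0$. For $0 < t_0 <
t_1 \le 1/4$ we have
\begin{equation}\label{osgood}
  D(t_1) \,\le\, D(t_0) + C\int_{t_0}^{t_1}\frac{1 + I_1(t) + I_2(t)}{\sqrt t}
  \,\Lambda(D(t))\dd t\,.
\end{equation}
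\end{prop}

\begin{proof}
{\bf Step 1:} {\it Control of the difference.} Writing $f = (\sigma_1 -
\sigma_2)(\sigma_1 + \sigma_2)$ and using \eqref{apriori}, we see that
$\|f\|_1 + \sqrt t\,\|f\|_2 \le C\sqrt D$ and $t\|f\|_\infty \le C$. If $D >
0$, we apply \eqref{interp} with $a^2 = D/(8\Gamma) \le 1/4$ and obtain
\begin{equation}\label{fbound}
  D + \|f\|_{(t)}^2 \,\le\, C\Lambda(D)\,.
\end{equation}
This bound is trivial if $D = 0$.

\smallskip\noindent{\bf Step 2:} {\it Evolution of the Hellinger
distance.} Let $p = \sigma_1\sigma_2$, $\lambda = \log(\omega_1/\omega_2)$,
and $b_i = u_i - e_r/r$. By \eqref{FP}, the function $\lambda_i =
\log\omega_i$ satisfies
\[
  \partial_t\lambda_i - \Delta\lambda_i \,=\, |\nabla\lambda_i|^2 -
  b_i\cdot\nabla\lambda_i - \div b_i\,.
\]
As $p = \exp((\lambda_1 + \lambda_2)/2)$, we deduce that
\[
  \partial_t p + \div\Bigl(\frac{b_1+b_2}{2}\,p\Bigr) - \Delta p \,=\,
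  \frac p4\Bigl(|\nabla\lambda|^2 - (u_1-u_2)\cdot\nabla\lambda\Bigr)\,.
\]
Let $W = \omega_1u_1 + \omega_2u_2 - p(u_1+u_2)$ and $v = \cK_0*(\chi f)$.
Since $d = \omega_1 + \omega_2 - 2p$ and $u_1 - u_2 = \BS[f]$, Young's
inequality gives
\begin{align}\nonumber
  \partial_t d + \div W - \Delta d - \partial_r\frac dr \,&=\,
  -\frac p2\Bigl(|\nabla\lambda|^2 - \BS[f]\cdot\nabla\lambda\Bigr) \\
  \label{deq}
  \,&\le\, \frac p8\,\bigl|\BS[f] - \chi v\bigr|^2 + \frac12\,\chi\,p\,
  v\cdot\nabla\lambda\,.
\end{align}
We integrate \eqref{deq} against $\theta_R(x) = \theta(|x|^2/R^2)$, where
$\theta \ge 0$ is a smooth cutoff function equal to $1$ near the origin.
By Proposition~\ref{positive}, $d/r = (\sqrt{\eta_1} - \sqrt{\eta_2})^2$ is
smooth up to the axis. Thus $W$ vanishes on the axis, and
\[
  \int\theta_R\Bigl(\Delta d + \partial_r\frac dr\Bigr)\dd x \,=\,
  \int d\,\Bigl(\Delta\theta_R - \frac{\partial_r\theta_R}{r}\Bigr)\dd x
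  - 2\int_\R\Bigl(\theta_R\,\frac dr\Bigr)\Big|_{r=0}\dd z\,.
\]
The boundary term is nonpositive. The terms containing derivatives of
$\theta_R$ are $\cO(1/R)$, because $d$ and $W$ are bounded in
$L^1(\Omega)$ for $t \in [t_0,t_1]$. Letting $R \to \infty$, we arrive at
\begin{equation}\label{Dineq}
  D(t_1) - D(t_0) \,\le\, \int_{t_0}^{t_1}\biggl(\frac18\int p\,\bigl|\BS[f] -
  \chi v\bigr|^2\dd x + \frac12\int\chi\,p\,v\cdot\nabla\lambda\dd x\biggr)
  \dd t\,.
\end{equation}

\noindent{\bf Step 3:} {\it The curvature term.} Since $p \le \omega_1 +
\omega_2$, the mass of $p$ is at most $2\Gamma$ in $B_{1/8}$ and is
$\cO(t^2)$ outside that disk. Hence \eqref{vbounds} and \eqref{fbound}
imply
\begin{equation}\label{term1}
  \int p\,\bigl|\BS[f] - \chi v\bigr|^2\dd x \,\le\, C\bigl(|\log t|^2 + t
  \bigr)\|f\|_{(t)}^2 \,\le\, \frac{C}{\sqrt t}\,\Lambda(D)\,.
\end{equation}

\noindent{\bf Step 4:} {\it The planar term.} We introduce
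\[
  q_i \,=\, \nabla\sigma_i + \frac{X}{4t}\,\sigma_i \,=\, \frac{\sigma_i}{2}\,
  \nabla\log\frac{\omega_i}{g}\,, \qquad \hbox{so that}\qquad
  \int\chi|q_i|^2\dd x \,=\, \frac{I_i}{4}\,.
\]
We have $p\nabla\lambda = 2(\sigma_2\nabla\sigma_1 - \sigma_1\nabla\sigma_2) =
\nabla f - 2(\sigma_1 - \sigma_2)\nabla(\sigma_1 + \sigma_2)$, which can be
written as
\begin{equation}\label{key}
  p\nabla\lambda \,=\, \Bigl(\nabla f + \frac{X}{2t}\,f\Bigr) -
  2(\sigma_1 - \sigma_2)(q_1 + q_2)\,.
\end{equation}
The expression in the first parenthesis is exactly the one that appears
in \eqref{cancel}. Applying that identity, the Cauchy-Schwarz
inequality, and then \eqref{vbounds} and \eqref{fbound}, we obtain
\begin{align}\nonumber
  \Bigl|\int\chi\,p\,v\cdot\nabla\lambda\dd x\Bigr| \,&\le\, C\|v\|_\infty
  \Bigl(\|f\|_1 + \sqrt D\,\sqrt{I_1 + I_2}\Bigr) \\ \label{term2}
  \,&\le\, \frac{C}{\sqrt t}\,(1 + I_1 + I_2)\,\Lambda(D)\,.
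\end{align}
Inserting \eqref{term1} and \eqref{term2} into \eqref{Dineq} gives
\eqref{osgood}.
\end{proof}

\begin{proof}[\bf Proof of uniqueness in Theorem~\ref{main}.]
By Proposition~\ref{entropy}, the function $t^{-1/2}(1 + I_1 + I_2)$ is
integrable on $(0,1/4)$. We can thus let $t_0 \to 0$ in \eqref{osgood},
and the term $D(t_0)$ disappears. The function $\Lambda$ is increasing on
$[0,2\Gamma]$ and $1/\Lambda$ is not integrable at the origin, so
Osgood's lemma implies that $D \equiv 0$ on $(0,1/4]$. Therefore
$\omega_1 = \omega_2$ on that interval, and for all later times by (B).
\end{proof}

\section{Appendix: existence}\label{sec5}

We verify here that the approximation procedure of \cite{FS} produces a
solution in the class of Theorem~\ref{main}. Besides (A), (B), and (C),
we use the following properties of the linear semigroup
\cite[Section~3]{GS1}. It is strongly continuous in $L^1(\Omega)$, and
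$S(t)$, $\sqrt t\,S(t)\div$ are integral operators that are bounded in
$L^1(\Omega)$ and in $L^\infty(\Omega)$, uniformly for $t > 0$.

Take $\omega_0^n \in L^1(\Omega)$ with $\|\omega_0^n\|_1 = \Gamma$ and
$\omega_0^n\dd x \weakto \Gamma\delta_{\bar x}$, and let $\omega^n$ be the
solutions given by (B). They satisfy $\|\omega^n(t)\|_1 \le \Gamma$ and
\eqref{apriori}, uniformly in $n$. By (C), a subsequence converges
locally uniformly on $\bar\Omega\times(0,\infty)$ to a function $\omega$,
which obeys the same bounds. The velocities $u^n$ converge pointwise to
$u = \BS[\omega]$, because the region $|x-y| > R$ contributes at most
$C\Gamma/R$ to the Biot-Savart integral. By dominated convergence,
$\omega$ satisfies \eqref{omint}. It is continuous in time with values in
$L^\infty(\Omega)$ by (C), and with values in $L^1(\Omega)$ by
\eqref{omint}. Finally, for any $\varphi \in C_c^\infty(\Omega)$, it
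follows from \eqref{apriori} and \eqref{weak} that
\[
  \Bigl|\int\varphi\,\bigl(\omega^n(t) - \omega_0^n\bigr)\dd x\Bigr| \,\le\,
  C_\varphi\,(\sqrt t + t)\,.
\]
Letting $n \to \infty$ and then $t \to 0$, and using the uniform $L^1$
bound, we obtain \eqref{omcond}. This completes the proof of
Theorem~\ref{main}. \QED

\end{document}
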